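# A Short Proof of Harbater's Theorem on Free Absolute Galois Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harbater showed that three kinds of fields have free absolute Galois group: maximal abelian extensions of global function fields, function fields of real curves without real points, and the maximal abelian extension of $k((x,y))$ for $k$ separably closed. We give a short proof of these results. In the last case, projectivity is reduced to Tsen's theorem by Weierstrass division and Hensel's lemma, with no use of the geometry of surfaces. We also shorten the proof that quasi-freeness passes to the commutator subgroup.

## Section 1. Introduction.

Shafarevich conjectured that the maximal abelian extension of $\mathbb Q$ has a free profinite absolute Galois group. In [Ha], Harbater proved the analogous assertion for one-variable function fields over subfields of $\bar{\mathbb F}_p$, and for $k((x,y))$ with $k$ separably closed. He also determined which real curves have a function field with free absolute Galois group. These are Theorems 4.1–4.3 below, which we prove in their original generality.

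The starting point, here as in [Ha], is the earlier work of Harbater and Stevenson [HS]. They showed that freeness amounts to projectivity together with quasi-freeness, and that the latter holds for $k((x,y))$ and for curves over very large fields. We use these results as they stand. They say nothing about maximal abelian extensions, and two difficulties remain.

The first is to show that $k((x,y))^{\rm ab}$ has a projective absolute Galois group. In characteristic zero this is due to Colliot-Thélène, Ojanguren and Parimala [COP]. Their argument is adapted to characteristic $p$ in [Ha, Theorem 4.4], following a sketch of Parimala. That proof uses resolution of singularities, the vanishing of Brauer groups of regular models, an analysis of the ramification of division algebras, and the Merkurjev–Suslin theorem. The later treatments in [BHH] and [Po] give other approaches to quasi-freeness, but to our knowledge they rest on the same proof of projectivity.

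Our proof needs none of these tools. A finite embedding problem involves only one finite extension of $k((x,y))$. For a coordinate $t$ chosen to suit that extension, it is defined over $k((t))(y)$. The maximal abelian extension contains the prime-to-$p$ roots of $t$ *whichever* $t$ was chosen, and once these are adjoined, Tsen's theorem solves the problem. Algebraization by means of the Weierstrass theorems is a known technique (see Gabber–Orgogozo [GO], and compare [HHK]), and Lemma 3.2 is an elementary instance of it. What we add is this application, with the coordinate depending on the embedding problem.

The second difficulty is to pass quasi-freeness to the commutator subgroup. We use a single twisted wreath product, a device due in this context to Haran [Hn]. Bary-Soroker, Haran and Harbater [BHH] applied it to the smaller class of semi-free groups, where solutions are counted by means of their independence. We count by a one-line observation, which is the core of [Ha, Lemma 2.1]. The division into two cases according to the center, and the twisting by central characters, are also ideas from [Ha]. The resulting argument does not need the theorem on open subgroups of quasi-free groups used there. It also covers global function fields, without the detour through Hilbertian PAC fields.

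Section 2 contains the group theory (Theorem 2.3), and Section 3 the proof of projectivity (Theorem 3.3). The main results are deduced in Section 4. No result of [Ha] or [COP] is assumed.

## Section 2. Profinite groups.

Homomorphisms of profinite groups are taken to be continuous. We write $\Pi'$ for the closed commutator subgroup of $\Pi$, and $Z(\Pi)$ for its center.

A *finite embedding problem* for $\Pi$ is a pair of epimorphisms $(\alpha:\Pi\to G,\ f:\Gamma\to G)$ with $\Gamma$ finite. It is *non-trivial* if $N=\ker f\neq1$. It is *split* if $f$ has a section, and we then write $\Gamma=N\rtimes G$. A *weak solution* is a homomorphism $\beta:\Pi\to\Gamma$ with $f\beta=\alpha$, and a *proper solution* is a surjective one.

The group $\Pi$ is *projective* if all its finite embedding problems have weak solutions, or equivalently if $\operatorname{cd}\Pi\le1$. Closed subgroups of projective groups are projective, and in particular projective groups are torsion-free [Se1, I, §§3.3, 3.4, 5.9]. For an infinite cardinal $m$, the group $\Pi$ is *quasi-free of rank $m$* if each non-trivial finite split embedding problem has exactly $m$ proper solutions. We use the following criterion [HS, Theorem 2.1]:

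$$\Pi\text{ is free of rank }m\iff\Pi\text{ is projective and quasi-free of rank }m.\tag{$*$}$$

In counting, we will use that only finitely many homomorphisms from $\Pi$ to a given finite group are trivial on a given open normal subgroup.

**Lemma 2.1.** *Let $\psi_1,\psi_2:\Pi\to W$ be epimorphisms onto a finite group such that $\Pi'\cap\ker\psi_1\subset\ker\psi_2$. Then $\psi_2(\ker\psi_1)\subset Z(W)$.*

*Proof.* The commutators $[\Pi,\ker\psi_1]$ lie in $\Pi'\cap\ker\psi_1$, so they are killed by the surjection $\psi_2$. ∎

**Lemma 2.2.** *Let $\Pi$ be quasi-free of rank $m$, and let $M$ be a closed subgroup containing $\Pi'$. Let $\mathcal E=(\alpha:M\to G,\ \Gamma=N\rtimes G\to G)$ be a non-trivial finite split embedding problem.*

*a) The problem $\mathcal E$ has a proper solution.*

*b) If $N\cap Z(\Gamma)=1$, then $\mathcal E$ has at least $m$ proper solutions.*

*Proof.* We may assume $M\ne\Pi$. Choose a finite quotient $q:\Pi\to Q$ large enough that $H:=q(M)\neq Q$ and that $\alpha=\bar\alpha\circ q|_M$ for some $\bar\alpha:H\to G$. Then $H$ acts on $N$ through $\bar\alpha$. Let

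$$I=\{u:Q\to N\mid u(hg)={}^h(u(g))\text{ for all }h\in H,\ g\in Q\},$$

with pointwise multiplication. Let $Q$ act on $I$ by $({}^gu)(g')=u(g'g)$, and put $W=I\rtimes Q$. Evaluation at $1$ gives an epimorphism

$$\pi:I\rtimes H\to\Gamma,\qquad (u,h)\mapsto(u(1),\bar\alpha(h)).$$

The split embedding problem $(q:\Pi\to Q,\ W\to Q)$ is non-trivial, so it has $m$ proper solutions $\psi$. Each maps $M$ into $I\rtimes H$, and so gives a weak solution $\beta_\psi=\pi\circ\psi|_M$ of $\mathcal E$.

a) We show that every $\beta_\psi$ is proper. Fix $g\in Q\setminus H$. Given $n\in N$, let $u\in I$ be the function with $u(1)=n$ that is trivial outside $H$. The commutator $u\cdot({}^gu)^{-1}$ lies in $W'=\psi(\Pi')\subset\psi(M)$, and its image under $\pi$ is $u(1)u(g)^{-1}=n$. So the image of $\beta_\psi$ contains $N$. Since it also surjects onto $G$, it equals $\Gamma$.

b) It suffices to show that $\psi\mapsto\beta_\psi$ has finite fibers. Suppose that $\beta_{\psi_1}=\beta_{\psi_2}$. Both maps $\psi_i$ lift $q$, so $\psi_2(\ker\psi_1)\subset I$.

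The group $J=\psi_2(M\cap\ker\psi_1)\subset I$ is normal in $W$, because $M$ is normal in $\Pi$. It is killed by $\pi$, because $\beta_{\psi_1}=\beta_{\psi_2}$. So for $u\in J$ and $g\in Q$ we have $u(g)=\pi({}^gu)=1$. Thus $J=1$, and Lemma 2.1 gives $\psi_2(\ker\psi_1)\subset I\cap Z(W)$.

An element of $I\cap Z(W)$ is fixed by $Q$, so it is a constant function. Its value lies in $N\cap Z(\Gamma)=1$, since $\pi$ is surjective. Hence $\psi_2$ is trivial on $\ker\psi_1$, and $\psi_1$ determines $\psi_2$ up to finitely many choices. ∎

**Theorem 2.3.** *Let $\Pi$ be quasi-free of rank $m$, and let $M$ be a closed subgroup containing $\Pi'$. If $M=\Pi'$, or if $m=\aleph_0$, then $M$ is quasi-free of rank $m$.*

*Proof.* Let $\mathcal E$ be as in Lemma 2.2. The group $\Pi$ has exactly $m$ epimorphisms onto each non-trivial finite group, so it has $m$ open normal subgroups $U$. Every homomorphism $M\to\Gamma$ is trivial on some $M\cap U$. Hence $\mathcal E$ has at most $m$ solutions.

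For the lower bound, Lemma 2.2(b) lets us assume that $N\cap Z(\Gamma)$ contains a subgroup $C$ of prime order $\ell$. We claim that $\operatorname{Hom}(M,C)$ has at least $m$ elements.

If $m=\aleph_0$, the claim holds because $M$ surjects onto every power $C^r$, by Lemma 2.2(a). If $M=\Pi'$, let $S$ be the dihedral group of order $2\ell$ when $\ell$ is odd, and $A_4$ when $\ell=2$. Then $Z(S)=1$, and $S'$ is isomorphic to $C$ or $C^2$. There are $m$ epimorphisms $\Pi\to S$, and by Lemma 2.1 any two that agree on $\Pi'$ have the same kernel. They therefore restrict to $m$ distinct homomorphisms $\Pi'\to S'$, and the claim follows.

Now fix a proper solution $\beta$ of $\mathcal E$, using Lemma 2.2(a). Since $C$ is central and lies in $N$, the pointwise products $\beta\varepsilon$, for $\varepsilon\in\operatorname{Hom}(M,C)$, are distinct weak solutions. Each surjects onto $\Gamma/C$. All but finitely many $\varepsilon$ are non-trivial on $\ker\beta$. For these we have $(\beta\varepsilon)(\ker\beta)=C$, so $\beta\varepsilon$ is proper. ∎

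## Section 3. Field arithmetic.

For a field $K$, let $K^{\rm s}$ be a separable closure, $G_K$ the absolute Galois group, and $K^{\rm ab}$ the maximal abelian extension. Thus $G_{K^{\rm ab}}=G_K'$.

We use Tsen's theorem in the following form: if $F$ has transcendence degree one over a separably closed field, then $G_F$ is projective [Se1, II, §3]. (The usual form, over an algebraically closed field, implies this one, since purely inseparable extensions do not change $G_F$.)

A field $k$ is *very large* if $\operatorname{card}X(k)=\operatorname{card}k$ for every smooth $k$-curve $X$ that has a $k$-point. Algebraically closed fields are very large. We quote the following from [HS, Corollary 4.4 and Theorem 5.1].

**Theorem 3.1.** [HS] *a) If $K$ is the function field of a smooth projective geometrically connected curve over a very large field $k$, then $G_K$ is quasi-free of rank $\operatorname{card}k$.*

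*b) If $k$ is any field and $K=k((x,y))$ is the fraction field of $k[[x,y]]$, then $G_K$ is quasi-free of rank $\operatorname{card}K$.*

The rest of this section is independent of Theorem 3.1.

**Lemma 3.2.** *Let $k$ be a field, and let $L$ be a finite separable extension of $K=k((x,y))$. Then there are $t=x-y^n$, with $n\ge1$, and $\eta\in L$ such that $L=K(\eta)$ and $\eta$ is separably algebraic over $k((t))(y)$.*

*Proof.* Let $A=k[[x,y]]$ and $r=[L:K]$. Write $L=K(\theta)$, scaling $\theta$ so that its monic minimal polynomial $P$ lies in $A[T]$. The ring $B=A[\theta]$ is free of rank $r$ over $A$, so it is $y$-adically complete. Put $e=P'(\theta)\ne0$. The norm $d=N_{L/K}(e)$ is a non-zero element of $A$, and $d\in eB$ by the Cayley–Hamilton theorem.

The elements $x-y^n$ are pairwise non-associate primes of the factorial ring $A$. So one of them, say $t$, does not divide $d$. Then $A=k[[t,y]]$, and $yd^2$ is non-zero modulo $t$. Weierstrass division by $yd^2$ [Bo, VII, §3.8] gives

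$$A=k[[t]][y]+yd^2A.$$

Hence there is a monic polynomial $P_0$ of degree $r$, with coefficients in $k[[t]][y]$, such that $P_0\equiv P \pmod{yd^2}$.

Since $d\in eB$, we have $P_0(\theta)\in ye^2B$ and $P_0'(\theta)\in e+ye^2B$. Taylor expansion therefore gives

$$P_0(\theta+eT)=e^2h(T),\qquad h\in B[T],\quad h(0)\in yB,\quad h'(0)\in1+yB.$$

By Hensel's lemma [Ei, Theorem 7.3], $h$ has a root $z\in yB$. Then $\eta=\theta+ez$ is a root of $P_0$ with $\eta\equiv\theta\pmod{yB}$.

By Nakayama's lemma, $1,\eta,\dots,\eta^{r-1}$ generate the $A$-module $B$. So $L=K(\eta)$, and $P_0$ is the minimal polynomial of $\eta$ over $K$. In particular $P_0$ is separable, and its coefficients lie in $k((t))(y)$. ∎

**Theorem 3.3.** *Let $k$ be separably closed, of characteristic $p\ge0$, and let $K=k((x,y))$. Then $G_{K^{\rm ab}}$ is projective.*

*Proof.* Let $(\alpha:G_{K^{\rm ab}}\to G,\ f:\Gamma\to G)$ be a finite embedding problem. Choose a finite Galois extension $L/K$ in $K^{\rm s}$ such that $\alpha$ is trivial on $G_{LK^{\rm ab}}$. Take $t$ and $\eta$ as in Lemma 3.2. Inside $K^{\rm s}$, set

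$$E=k((t))\bigl(t^{1/j}: j\ge1,\ p\nmid j\bigr),\qquad F=E(y).$$

For these $j$ the $j$-th roots of unity lie in $k$, so $F\subset K^{\rm ab}$.

We first check that $G_F$ is projective. Since $k$ is separably closed, $E$ is the maximal tamely ramified extension of $k((t))$. So $\operatorname{Gal}(E^{\rm s}(y)/F)=G_E$ is a pro-$p$ group, trivial if $p=0$. For each prime $\ell\ne p$, the Sylow $\ell$-subgroups of $G_F$ thus lie in $G_{E^{\rm s}(y)}$, and Tsen's theorem gives $\operatorname{cd}_\ell G_F\le1$. If $p>0$, then $\operatorname{cd}_pG_F\le1$, as for every field of characteristic $p$ [Se1, II, §2.2].

Now let $F^{\rm s}$ be the separable closure of $F$ in $K^{\rm s}$, and let $\rho:G_{K^{\rm ab}}\to G_F$ be the restriction map. Since $\eta\in F^{\rm s}$, the kernel of $\rho$ fixes $K^{\rm ab}(\eta)=LK^{\rm ab}$. Hence $\alpha=\bar\alpha\rho$ for some epimorphism $\bar\alpha:\operatorname{im}\rho\to G$. The closed subgroup $\operatorname{im}\rho$ of $G_F$ is projective, so there is $\lambda:\operatorname{im}\rho\to\Gamma$ with $f\lambda=\bar\alpha$. Then $\lambda\rho$ is a weak solution of the given problem. ∎

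*Remark 3.4.* The proof applies unchanged to any separable algebraic extension of $K$ that contains the prime-to-$p$ roots of the elements $x-y^n$. The projectivity statement in [Ha, Theorem 4.4] allows any excellent henselian equicharacteristic local domain of dimension two, with separably closed residue field, in place of $k[[x,y]]$. We do not treat that generality, since the main results use only $k[[x,y]]$.

## Section 4. Main results.

We now prove Theorems 4.1, 4.2 and 4.5 of [Ha], in that order.

**Theorem 4.1.** *If $F$ is a function field in one variable over a subfield of $\bar{\mathbb F}_p$, then $G_{F^{\rm ab}}$ is free of rank $\aleph_0$.*

*Proof.* The compositum $\tilde F=F\bar{\mathbb F}_p$ is abelian over $F$. So it lies in $F^{\rm ab}$, and $G_{\tilde F}'\subset G_{F^{\rm ab}}\subset G_{\tilde F}$. The group $G_{\tilde F}$ is quasi-free of rank $\aleph_0$ by Theorem 3.1(a), and projective by Tsen's theorem. Its closed subgroup $G_{F^{\rm ab}}$ inherits the second property, and inherits the first by Theorem 2.3. Now apply $(*)$. ∎

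For real curves we follow the outline of [Ha], except that Pop's theorem that large fields are very large is not needed. The argument for projectivity is the classical one, attributed in [Ha] to Ax. It uses three standard facts:

- A field $K$ can be ordered if and only if $G_K$ has non-trivial torsion (Artin–Schreier).
- An integral variety over a real closed field $R$ has an $R$-point if its function field can be ordered (Artin–Lang; see [BCR, §4.1]).
- A torsion-free profinite group has the same cohomological dimension as each of its open subgroups [Se2].

**Theorem 4.2.** *Let $K$ be the function field of a smooth projective connected curve $X$ over a real closed field $R$. Then $G_K$ is free if and only if $X(R)$ is empty. In that case its rank is $\operatorname{card}R$.*

*Proof.* The field $R$ is very large. Indeed, consider a local parameter at an $R$-point of a smooth curve. By the implicit function theorem over $R$ [BCR, §2.9], its values at $R$-points include an open interval, and such an interval has cardinality $\operatorname{card}R$.

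The constant field of $K$ is $R$ or the algebraically closed field $R(\sqrt{-1})$. In either case $G_K$ is quasi-free of rank $\operatorname{card}R$, by Theorem 3.1(a). By $(*)$, it remains to decide when $G_K$ is projective.

If $X$ has an $R$-point, then $K$ embeds in $R((s))$ and so can be ordered. Then $G_K$ has torsion and is not projective. If $X(R)$ is empty, then $K$ cannot be ordered, so $G_K$ is torsion-free. Hence $\operatorname{cd}G_K=\operatorname{cd}G_{K(\sqrt{-1})}\le1$, by Tsen's theorem. ∎

**Theorem 4.3.** *Let $k$ be a field, let $K=k((x,y))$, and let $m=\operatorname{card}K^{\rm ab}$.*

*a) The group $G_{K^{\rm ab}}$ is quasi-free of rank $m$.*

*b) If $k$ is separably closed, then $G_{K^{\rm ab}}$ is free of rank $m$.*

*Proof.* We have $m=\operatorname{card}K$ and $G_{K^{\rm ab}}=G_K'$. So (a) follows from Theorems 3.1(b) and 2.3. Part (b) follows from (a), Theorem 3.3 and $(*)$. ∎

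## References.

[BCR] J. Bochnak, M. Coste and M.-F. Roy. "Real Algebraic Geometry". Springer, 1998.

[BHH] L. Bary-Soroker, D. Haran and D. Harbater. Permanence criteria for semi-free profinite groups. Math. Ann. **348** (2010), 539–563.

[Bo] N. Bourbaki. "Commutative Algebra", Chapters 1–7. Springer, 1989.

[COP] J.-L. Colliot-Thélène, M. Ojanguren and R. Parimala. Quadratic forms over fraction fields of two-dimensional Henselian rings and Brauer groups of related schemes. Tata Inst. Fund. Res. Stud. Math. **16** (2002), 185–217.

[Ei] D. Eisenbud. "Commutative Algebra with a View Toward Algebraic Geometry". Springer, 1995.

[GO] O. Gabber and F. Orgogozo. Sur la $p$-dimension des corps. Invent. Math. **174** (2008), 47–80.

[Ha] D. Harbater. On function fields with free absolute Galois groups. J. Reine Angew. Math. **632** (2009), 85–103. Our numbering follows the 2006 preprint, arXiv:math/0608584.

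[HHK] D. Harbater, J. Hartmann and D. Krashen. Weierstrass preparation and algebraic invariants. Math. Ann. **356** (2013), 1405–1424.

[Hn] D. Haran. Free subgroups of free profinite groups. J. Group Theory **2** (1999), 307–317.

[HS] D. Harbater and K. Stevenson. Local Galois theory in dimension two. Adv. Math. **198** (2005), 623–653.

[Po] F. Pop. Henselian implies large. Ann. of Math. **172** (2010), 2183–2195.

[Se1] J.-P. Serre. "Galois Cohomology". Springer, 1997.

[Se2] J.-P. Serre. Sur la dimension cohomologique des groupes profinis. Topology **3** (1965), 413–420.
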